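# Optimal bounds on the factorization method in vector-boson fusion

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how far the factorization method can fail in vector-boson fusion, for an arbitrary subprocess at an arbitrary collision energy.

At fixed virtualities of the two bosons, the exact Born fusion cross-section lies between two explicit multiples of the factorized one. It also lies between two explicit multiples of the cross-section with the interference terms omitted. The four coefficients depend on one kinematical variable, and none of them can be improved. In particular, the exact cross-section is never less than $1/18$ of the factorized one.

For single Higgs-boson production we prove that the effective $W$-boson formula is always an upper bound. The same formula becomes a lower bound when the Higgs mass is replaced by a mean transverse mass.

## I. Introduction

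Vector-boson fusion is a leading production mechanism at multi-TeV colliders. It is often computed with the effective $W$-boson approximation (EWA) [1], in which the two bosons form independent beams of definite helicity. This paper gives that picture a guaranteed error.

The EWA was soon found to overestimate Higgs-boson production [2]. Dobrovolskaya and Novikov [3] used the density-matrix formalism of two-photon physics [4] to trace the excess to negative interference between helicities. On numerical evidence for this process, they proposed that the EWA with a cut-off on the virtualities is a lower bound.

The exact two-boson luminosities, including the interference terms, were calculated for photons by Bonneau, Gourdin and Martin [5], and for $W$ and $Z$ bosons by Kuss and Spiesberger [6]. The interference luminosities multiply quantities that are not cross-sections, so in applications they are dropped [7]. The remaining error has been studied by power counting [8], through the first power corrections to the boson distributions [9], and by comparison with full matrix elements for selected processes [10]. Positivity constraints on the subprocess alone are also known [11]. To our knowledge, none of these works bounds the error for all subprocesses.

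Our main result is such a bound, eqs. (17) and (18), with optimal coefficients. It shows that the factorized formula, taken with the right scaling variable and weight, is a lower bound for every fusion process. It also fixes the largest possible destructive and constructive interference. The reason is that the departure from factorization is greatest at infinite energy, where it is described by one $3\times3$ matrix.

Section II gives the density matrix, and Section III the exact and factorized cross-sections. The bounds are obtained in Section IV. Section V treats Higgs-boson production. The longer calculations are in Appendices I–IV.

## II. Density matrix of the virtual bosons

Two massless fermions with momenta $p_{1,2}$ emit bosons with momenta $q_j=p_j-p'_j$, which fuse into a system $X$. Put $Q_j^2=-q_j^2>0$, $s=2(p_1p_2)$ and $\hat s=(q_1+q_2)^2>0$. For definite fermion helicities the amplitude is

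$$
\mathcal M=\frac{g_1g_2\;j_1^\mu j_2^\nu\,T_{\mu\nu}}{(Q_1^2+m_1^2)(Q_2^2+m_2^2)},\qquad j^\mu=\bar u(p')\gamma^\mu u(p).\tag{1}
$$

The tensor $T_{\mu\nu}$ is an arbitrary covariant function of $q_1$, $q_2$ and the state of $X$.

We use the Nachtmann-type variable $x$ of [6,12] and a parameter $r$:

$$
s_0=(q_1q_2)+\sqrt{(q_1q_2)^2-Q_1^2Q_2^2},\qquad x=e^{-\ell}=\frac{s_0}{s},\qquad r=\frac{Q_1Q_2}{s_0}<1 .\tag{2}
$$

We abbreviate

$$
t=r^2,\qquad \Delta=1-t,\qquad \tau=1+4t+t^2,\qquad \bar x=1-x .
$$

It follows from (2) that

$$
s_0(1+t)=\hat s+Q_1^2+Q_2^2,\qquad (s_0-Q_1^2)(s_0-Q_2^2)=s_0\hat s,\qquad \hat s\le s_0(1-r)^2 .\tag{3}
$$

In the rest frame of $X$, with the upper sign for $j=1$,

$$
q_j=Q_j(\sinh\chi_j,0,0,\pm\cosh\chi_j),\qquad \varepsilon_j=(\cosh\chi_j,0,0,\pm\sinh\chi_j).
$$

Here $\varepsilon_j$ is the longitudinal polarization vector and $e^{-\chi_1-\chi_2}=r$. The transverse vectors are $e_\pm=(0,1,\pm i,0)/\sqrt2$.

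As in multi-Regge kinematics [13], we parametrize each fermion by a boost that leaves $q_j$ fixed:

$$
p_j=\tfrac12q_j+\tfrac12Q_j\big[\cosh\xi_j\,\varepsilon_j+\sinh\xi_j\,(0,\cos\varphi_j,\sin\varphi_j,0)\big].
$$

Introduce two points of the unit disk, $z_1=e^{i\varphi_1}\tanh(\xi_1/2)$ and $z_2=e^{-i\varphi_2}\tanh(\xi_2/2)$. Put $a=|z_1|^2$, $b=|z_2|^2$ and $w=z_1z_2$. Then $s=2(p_1p_2)$ gives

$$
\ell=\ell(z_1,z_2)\equiv\ln\frac{|1-rw|^2}{(1-a)(1-b)} .\tag{4}
$$

At $\xi=0$ the current equals $\sqrt2\,Q\,e_\lambda$ up to a phase, where $\lambda=\pm1$ is the sign of the fermion spin along the $z$ axis. Boosting it gives

$$
j=\frac{\sqrt2\,Q}{1-|\zeta|^2}\left(e_\lambda+\sqrt2\,\zeta\,\varepsilon+\zeta^2e_{-\lambda}\right),\qquad \zeta=e^{i\lambda\varphi}\tanh\frac\xi2 .\tag{5}
$$

We label the states $e_\lambda,\varepsilon,e_{-\lambda}$ by $i=0,1,2$. The density matrix of one boson is then proportional to $\binom2i^{1/2}\binom2{i'}^{1/2}\zeta^i\zeta^{*i'}$.

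Up to an overall complex conjugation, $(\zeta_1,\zeta_2)=(z_1,z_2)$ for equal fermion helicities, as in $ud\to duX$. For opposite helicities, as in $e^+e^-\to\nu\bar\nu X$, we have $(\zeta_1,\zeta_2)=(z_1,z_2^*)$.

## III. Exact and factorized cross-sections

Let $T_{ik}$ be the helicity components of $T_{\mu\nu}$, and put $u_{ik}=\binom2i^{1/2}\binom2k^{1/2}T_{ik}$. For $0<x<1$ define

$$
\langle\phi\rangle=\Delta^5x^3\int\frac{d^2z_1\,d^2z_2}{\pi^2(1-a)^4(1-b)^4}\;\delta\big(\ell-\ell(z_1,z_2)\big)\,\phi ,\qquad
K[u]=\Big\langle\Big|\sum_{i,k}u_{ik}\zeta_1^i\zeta_2^k\Big|^2\Big\rangle .\tag{6}
$$

The exact cross-section is (Appendix I)

$$
\frac{d\sigma}{dQ_1^2dQ_2^2d\hat s}=\frac{\mathcal P}{\Delta^4}\int d\Gamma_X\,K[u],\qquad
\mathcal P=\frac{g_1^2g_2^2\;t}{128\pi^4(Q_1^2+m_1^2)^2(Q_2^2+m_2^2)^2}.\tag{7}
$$

Here $d\Gamma_X$ is the invariant phase space of $X$, including the factor $(2\pi)^4\delta^4$. We write $d\sigma_D$ for (7) with the nondiagonal elements of $K$ removed.

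The factorization method uses instead the single-boson distributions

$$
f_i(y,Q^2)=\frac{g^2}{8\pi^2}\,\frac{Q^2}{(Q^2+m^2)^2}\binom2i\frac{(1-y)^i}{y}.
$$

With the off-shell cross-sections $\hat\sigma_{ik}=(2s_0)^{-1}\int d\Gamma_X|T_{ik}|^2$, we define

$$
\frac{d\sigma_F}{dQ_1^2dQ_2^2d\hat s}=\frac1s\sum_{i,k}\hat\sigma_{ik}\int_x^1\frac{dy}{y}f_i(y,Q_1^2)f_k\Big(\frac xy,Q_2^2\Big)=\mathcal P\int d\Gamma_X\,N[u],\tag{8}
$$

where

$$
N[u]=\sum_{i,k}F_{ik}|u_{ik}|^2,\qquad F_{ik}=F_{ki}=\int_x^1\frac{dy}{y}(1-y)^i\Big(1-\frac xy\Big)^k .\tag{9}
$$

For $Q_j^2\ll\hat s$ we have $s_0\to\hat s$, and (8) has the usual EWA form. All three cross-sections vanish for $x\ge1$.

The matrix $K$ is real and splits into blocks of definite $J_z$ of the boson pair. For equal helicities the blocks of $K$ and $N$ are

$$
\begin{pmatrix}\langle1\rangle&\langle w\rangle&\langle w^2\rangle\\ \langle w\rangle&\langle ab\rangle&\langle wab\rangle\\ \langle w^2\rangle&\langle wab\rangle&\langle a^2b^2\rangle\end{pmatrix},\qquad N={\rm diag}(F_{00},F_{11},F_{22}),\tag{10}
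$$

$$
\begin{pmatrix}\langle a\rangle&\langle wa\rangle\\ \langle wa\rangle&\langle a^2b\rangle\end{pmatrix},\qquad N={\rm diag}(F_{01},F_{12}),\tag{11}
$$

and the $1\times1$ block $\langle a^2\rangle$ with $N=F_{02}$. The last two blocks each occur twice.

For opposite helicities the blocks are

$$
\begin{pmatrix}\langle a^2\rangle&\langle wa\rangle&\langle w^2\rangle\\ \langle wa\rangle&\langle ab\rangle&\langle wa\rangle\\ \langle w^2\rangle&\langle wa\rangle&\langle a^2\rangle\end{pmatrix},\qquad N={\rm diag}(F_{02},F_{11},F_{02}),\tag{12}
$$

$$
\begin{pmatrix}\langle a\rangle&\langle w\rangle\\ \langle w\rangle&\langle a\rangle\end{pmatrix},\quad N=F_{01}\mathbf 1;\qquad
\begin{pmatrix}\langle a^2b\rangle&\langle wab\rangle\\ \langle wab\rangle&\langle a^2b\rangle\end{pmatrix},\quad N=F_{12}\mathbf 1,\tag{13}
$$

together with $\langle1\rangle$ ($N=F_{00}$) and $\langle a^2b^2\rangle$ ($N=F_{22}$).

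The elements are

$$
\begin{aligned}
\langle1\rangle&=\Delta^4F_{00}+4t\Delta^3F_{01}+2t^2\Delta^2F_{02}+4t\Delta^2(1+t)F_{11}+4t^2\Delta(2+t)F_{12}+t^2\tau F_{22},\\
\langle a\rangle&=\Delta^3F_{01}+t\Delta^2F_{02}+4t\Delta^2F_{11}+t\Delta(2+7t)F_{12}+3t^2(1+t)F_{22},\\
\langle a^2\rangle&=\Delta^2F_{02}+6t\Delta F_{12}+6t^2F_{22},\\
\langle ab\rangle&=\Delta^2(1+t)F_{11}+2t\Delta(2+t)F_{12}+t\tau F_{22},\\
\langle a^2b\rangle&=\Delta(1+2t)F_{12}+3t(1+t)F_{22},\\
\langle a^2b^2\rangle&=\tau F_{22},\\
\langle w\rangle&=r\big[\Delta^3F_{01}+t\Delta^2F_{02}+2\Delta^2(1+t)F_{11}+3t\Delta(2+t)F_{12}+t\tau F_{22}\big],\\
\langle wa\rangle&=r\big[\Delta^2F_{02}+2\Delta(1+2t)F_{12}+3t(1+t)F_{22}\big],\\
\langle wab\rangle&=r\big[\Delta(2+t)F_{12}+\tau F_{22}\big],\\
\langle w^2\rangle&=t\big[\Delta^2F_{02}+2\Delta(2+t)F_{12}+\tau F_{22}\big].
\end{aligned}\tag{14}
$$

These are the known exact luminosities [5–7], written in a form suited to our proof. They are derived in Appendix I.

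## IV. Bounds on the contribution of the interference terms

As $s\to\infty$, all $F_{ik}/\ell\to1$. Both $3\times3$ blocks, divided by $\ell$, then tend to

$$
K_\infty=\begin{pmatrix}\tau&3r(1+t)&6t\\3r(1+t)&\tau&3r(1+t)\\6t&3r(1+t)&\tau\end{pmatrix}.\tag{15}
$$

The vector $(1,0,-1)$ has eigenvalue $\Delta^2$. The largest and smallest eigenvalues belong to vectors of the form $(v_0,v_1,v_0)$ and equal

$$
\Lambda=1+7t+t^2+3\sqrt{t(2+t)(1+2t)},\qquad \Lambda_-=\frac{\Delta^4}{\Lambda}.\tag{16}
$$

Their sum is $2\tau+6t$. These eigenvalues control the cross-section at every energy.

**Theorem.** *For every subprocess, every choice of fermion helicities, and all $s$, $\hat s$, $Q_1^2$, $Q_2^2$,*

$$
\frac1\Lambda\,d\sigma_F\;\le\;d\sigma\;\le\;\frac{\Lambda}{\Delta^4}\,d\sigma_F ,\tag{17}
$$

$$
\frac{\Delta^4}{\tau\Lambda}\,d\sigma_D\;\le\;d\sigma\;\le\;\frac\Lambda\tau\,d\sigma_D .\tag{18}
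$$

*For each $\hat s,Q_1^2,Q_2^2$, each of the four coefficients is the best one that is independent of $s$ and of the subprocess.*

*Proof.* We use three facts. Inequalities between matrices mean inequalities between their quadratic forms.

- **(a)** $K\ge\Lambda_-N$. This is the main step, proved in Appendix III.
- **(b)** ${\rm diag}\,K\le\tau N$. Each diagonal element in (14) has non-negative coefficients that sum to $\tau$. By the ordering (A4), every $F_{ik}$ in it is at most the corresponding element of $N$.
- **(c)** In both $3\times3$ blocks, $0\le K_{13}/\sqrt{K_{11}K_{33}}\le6t/\tau$. This is proved in Appendix IV.

Fact (a) is the lower bound in (17). Together with (b) it gives $K\ge(\Lambda_-/\tau)\,{\rm diag}\,K$, which is the lower bound in (18).

Now rescale each block of $K$ to have unit diagonal. All its eigenvalues are then at least $\Lambda_-/\tau$. In a $2\times2$ block the trace is 2, so the larger eigenvalue is at most $2-\Lambda_-/\tau\le\Lambda/\tau$.

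In a $3\times3$ block, fact (c) and Cauchy interlacing show that the middle eigenvalue is at least $1-6t/\tau$. The largest is therefore at most

$$
3-\Big(1-\frac{6t}\tau\Big)-\frac{\Lambda_-}\tau=\frac\Lambda\tau .
$$

This is the upper bound in (18). Using (b) once more gives $K\le\Lambda N$, the upper bound in (17).

For optimality, let $X$ be a scalar with

$$
T_{\mu\nu}=c_1g_{\mu\nu}+c_2\big[(q_1q_2)g_{\mu\nu}-q_{2\mu}q_{1\nu}\big].
$$

Only $J_z=0$ contributes, and $u=(v_0,v_1,v_0)$ with

$$
v_0=-c_1-c_2(q_1q_2),\qquad v_1=2c_1\frac{(q_1q_2)}{Q_1Q_2}+2c_2Q_1Q_2 .
$$

This map from $(c_1,c_2)$ is invertible because $(q_1q_2)>Q_1Q_2$. Hence $u$ can be either extreme eigenvector of $K_\infty$, and the four bounds are approached as $s\to\infty$. ∎

The bounds hold separately for each state of $X$, and their coefficients do not depend on $s$. They therefore survive sums over helicities, convolution with quark densities, and any invariant cuts on $q_1$, $q_2$ and $X$. They apply to $W$ bosons, $Z$ bosons and photons alike.

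Since $\Lambda$ increases from 1 to 18 as $r$ goes from 0 to 1, the integrated cross-sections obey

$$
\sigma\;\ge\;\int\frac{d\sigma_F}{\Lambda}\;\ge\;\frac{\sigma_F}{18},\tag{19}
$$

with no cut-off on the virtualities.

For small $r$, both intervals are $1\pm3\sqrt2\,r+O(r^2)$, and $r\le Q_1Q_2/\hat s$. Thus $Q_1Q_2\le0.02\,\hat s$ guarantees that $d\sigma$ is within 9% of both $d\sigma_F$ and $d\sigma_D$.

The cut $Q_j^2\le\hat s$ of [3] is much weaker. At $Q_1^2=Q_2^2=\hat s$ we have $r=(3-\sqrt5)/2$, and the optimal interval for $d\sigma/d\sigma_D$ runs from about $0.084$ to $2.46$.

## V. Effective vector-boson method for Higgs-boson production

For the Standard Model Higgs boson, $T_{\mu\nu}=gm_Wg_{\mu\nu}$ and $g_1=g_2=g/\sqrt2$. Up to a sign,

$$
u=\frac{gm_W}{r}\,(r,\,-1-t,\,r).
$$

At high energy (15) gives $d\sigma/d\sigma_D\to\Delta^4/\tau^2$. This exceeds the lower bound in (18) only by the factor $\Lambda/\tau\le3$. The cancellation found in [3] is thus close to the strongest one possible.

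Define

$$
G(\ell)=(1+e^{-\ell})\ell-2(1-e^{-\ell})\quad\text{for }\ell>0,\qquad G(\ell)=0\quad\text{for }\ell\le0 .
$$

Then $F_{11}=G(\ell)$ and $F_{00}=\ell$. From (A10), (A12) and (A5),

$$
K[u]=\frac{g^2m_W^2\Delta^4}{t}\,\big[G(\ell)+R\big],
$$

where $R=txG(\ell)$ for opposite helicities and $R=tx\ell$ for equal helicities. We set $R=0$ for $\ell\le0$.

Insert this in (7), with $\int d\Gamma_X=2\pi\delta(\hat s-M_H^2)$ and the spin average $1/4$. The result is

$$
\sigma=\sigma_0\,\mathbb E\big[G(\ell)+R\big],\qquad \sigma_0=\frac{\alpha_W^3}{16m_W^2},\qquad \alpha_W=\frac{g^2}{4\pi}.\tag{20}
$$

Here $\mathbb E$ is the average over $0<Q_j^2<\infty$ with the probability measure $\prod_j m_W^2\,dQ_j^2/(Q_j^2+m_W^2)^2$. The standard EWA result [1,2] is $\sigma_0G(\ln(s/M_H^2))$.

Define $M_*$ by $\ln M_*^2=\mathbb E\ln s_0$. Then, for both helicity configurations and all $s>M_H^2$, $M_H$ and $m_W$,

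$$
\sigma_0\,G\Big(\ln\frac s{M_*^2}\Big)\;\le\;\sigma\;<\;\sigma_0\,G\Big(\ln\frac s{M_H^2}\Big).\tag{21}
$$

For the lower bound, note that $G'(0)=0$ and $G''=\ell e^{-\ell}$ for $\ell>0$. So $G$ is increasing and convex on the real line. Since $R\ge0$, Jensen's inequality applied to (20) gives the claim.

For the upper bound, (3) gives $\ln(s/M_H^2)\ge\ell+d$ with $d=-2\ln(1-r)$. For $\ell>0$,

$$
G(\ell+d)-G(\ell)\ge\int_0^d(d-y)\,G''(\ell+y)\,dy\ge x\ell\,(d-1+e^{-d})\ge2tx\ell>R ,
$$

where we used $G(\ell)\le\ell$. Averaging proves (21).

The mass $M_*$ cannot be replaced by a smaller one. The difference $G(\ell)-\ell+2$ lies between 0 and $2+\max(0,-\ell)$, and $R$ is bounded. Both vanish as $s\to\infty$. Dominated convergence then gives

$$
\sigma/\sigma_0=\ln(s/M_*^2)-2+o(1).
$$

By (3), $\ln s_0$ is the azimuthal average of $\ln\big(M_H^2+(\mathbf k_1+\mathbf k_2)^2\big)$ with $|\mathbf k_j|=Q_j$. So $M_*$ is a geometric mean of the transverse mass of the Higgs boson.

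Also $s_0\le(M_H^2+Q_1^2)(M_H^2+Q_2^2)/M_H^2$. Averaging the logarithm of this inequality gives

$$
M_H<M_*\le M_H\left(\frac{M_H^2}{m_W^2}\right)^{m_W^2/(M_H^2-m_W^2)}.\tag{22}
$$

For $M_H=125$ GeV and $m_W=80.4$ GeV the right side is about 233 GeV. It tends to $M_H$ for a heavy Higgs boson, so (21) then closes on the EWA result.

The cut-off formula, eq. (25) of [3], is the EWA result multiplied by an $s$-independent factor. No formula of that type is a lower bound at all energies. To see this, put $\epsilon=s/M_H^2-1\to0$. By (3), the region $\ell>0$ requires $Q_j^2\le\epsilon M_H^2$, and there $G+R=O(\epsilon^3)$. Hence $\sigma=O(\epsilon^5)$, whereas the EWA vanishes only as $\epsilon^3$. Shifting the mass, as in (21), removes this defect.

## Conclusions

The error of factorization in Born-level vector-boson fusion is controlled by the single parameter $r=Q_1Q_2/s_0$. Equations (17) and (18) give the smallest intervals that are valid for all energies and subprocesses. The lower-bound property proposed in [3] for Higgs production holds for every fusion process in the form (19). For the Higgs boson itself, (21) encloses the total cross-section between two values of the EWA formula.

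The theorem concerns the fusion diagrams, with massless fermions and with the off-shell subprocess cross-sections. It does not bound non-fusion diagrams or the continuation of $\hat\sigma_{ik}$ to the mass shell, both of which depend on the process and in general on the gauge [7,8]. Cuts on the laboratory angles or energies of the outgoing particles are not covered.

## Appendix I. Phase space and luminosities

For two vectors with a future-timelike sum, evaluation in the rest frame of the sum gives

$$
d^4k_1d^4k_2=\tfrac18\sqrt{(k_1k_2)^2-k_1^2k_2^2}\;dk_1^2\,dk_2^2\,d(k_1+k_2)^2\,d\Omega .
$$

Here $d\Omega$ is the invariant measure on the velocity of that frame and the direction of $k_1$ in it. The square root equals $s/2$ for $(p_1,p_2)$ and $s_0\Delta/2$ for $(q_1,q_2)$. In a Lorentz-invariant integral we may therefore fix the $q_j$ and integrate over the $p_j$, with the Jacobian $s_0\Delta/s$.

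At fixed $q$,

$$
d^4p\,\delta(p^2)\,\delta\big((p-q)^2\big)=\tfrac18\,d\cosh\xi\,d\varphi=\frac{d^2z}{2(1-|z|^2)^2}.
$$

Consequently

$$
\frac{d^3p_1'}{2E_1'}\frac{d^3p_2'}{2E_2'}\;\to\;dQ_1^2dQ_2^2d\hat s\;\frac{s_0\Delta}{4s^2}\,\frac{d^2z_1d^2z_2}{(1-a)^2(1-b)^2}\,\delta\big(\ell-\ell(z_1,z_2)\big).
$$

With (1), (5) and the factor $1/[2s(2\pi)^6]$, this gives (7).

To evaluate (6), take its Laplace transform in $\ell$, with parameter $\omega>0$. The weight becomes $\Delta^5[(1-a)(1-b)]^{\omega-1}|1-rw|^{-2\omega-6}$. Expand $(1-rw)^{-\omega-3}$ and its conjugate, which converge uniformly because $r<1$. Integration over the disks gives

$$
\int_0^\infty d\ell\,e^{-\omega\ell}\langle a^ib^kw^d\rangle=\Delta^5r^d\sum_{j\ge0}t^j\,\pi_{i+d}(j)\,\pi_k(j+d),\tag{A1}
$$

$$
\pi_i(j)=\frac{(\omega+3)_j}{j!}\,\frac{(j+i)!}{(\omega)_{j+i+1}}=\frac{(j+1)_i\,(\omega+j+i+1)_{2-i}}{(\omega)_3}.
$$

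Here $(\cdot)_n$ is the rising factorial.

Let $E_i=i!/(\omega)_{i+1}$, the transform of $(1-e^{-\ell})^i$. Then $E_iE_k$ is the transform of $F_{ik}$, and

$$
\pi_0=E_0+2jE_1+\binom j2E_2,\qquad \pi_1=(j+1)E_1+\binom{j+1}2E_2,\qquad \pi_2=\binom{j+2}2E_2 .\tag{A2}
$$

Each sum in (A1) is now a polynomial in $j$ times $t^j$. Carrying out these sums yields (14).

## Appendix II. Properties of the functions $F_{ik}$

The identity $E_0E_2+E_1E_2=2E_1^2$ gives

$$
F_{02}+F_{12}=2F_{11}.\tag{A3}
$$

The factors $\alpha_1=1-y$ and $\alpha_2=1-x/y$ in (9) lie in $[0,1]$. With (A3) this implies

$$
F_{00}\ge F_{01}\ge F_{02}\ge F_{11}\ge F_{12}\ge F_{22}>0 .\tag{A4}
$$

Multiply $(1-\alpha_1)(1-\alpha_2)=x$ by $1$, by $\alpha_2$ and by $\alpha_1\alpha_2$, and integrate. Using (A3),

$$
F_{00}-2F_{01}+F_{11}=xF_{00},\qquad \bar xF_{01}=3F_{11}-2F_{12},\qquad F_{11}-2F_{12}+F_{22}=xF_{11}.\tag{A5}
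$$

The substitution $1-y=\bar xv$ gives $F_{ik}=\bar x^{i+k+1}\int_0^1v^i(1-v)^k(1-\bar xv)^{-k-1}dv$. Expanding the last factor gives a series with positive weights:

$$
F_{ik}=\sum_{n\ge2}\frac{\bar x^{\,n-1}}{n-1}\;\bar x^{\,i+k}\mu_{ik}(n),\qquad \mu_{ik}(n)=\frac{(n-1)_i(n-1)_k}{(n)_{i+k}} .\tag{A6}
$$

We also need

$$
F_{11}^2\le F_{01}F_{12},\qquad 4F_{12}^2\le5F_{11}F_{22},\qquad 4F_{11}^2\le3F_{01}(F_{12}+F_{22}).\tag{A7}
$$

The first is the Cauchy–Schwarz inequality in (9). The second follows from $\mu_{12}^2/(\mu_{11}\mu_{22})=(n+3)/(n+2)\le5/4$ and Cauchy–Schwarz in (A6).

For the third, put $\theta=F_{22}/F_{12}$. If $\theta\ge1/3$, it follows from the first. If $\theta<1/3$, then (A5) and the second inequality give

$$
\frac{F_{11}^2}{F_{01}F_{12}}=\frac{2-\theta}{3-2F_{12}/F_{11}}\le\frac{2-\theta}{3-5\theta/2}\le\frac34(1+\theta).
$$

## Appendix III. Proof that $K\ge\Lambda_-N$

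Since $K$ is real, it suffices to consider real vectors. Put $\beta=1+7t+t^2$, so that $\Lambda+\Lambda_-=2\beta$. From (16),

$$
\Lambda\ge\beta+4r(1+t)\ge\max\{1+4r+7t,\;(1+t)(1+r)^2\}.\tag{A8}
$$

The $1\times1$ blocks follow at once from (14), because $\Lambda_-\le\Delta^4$.

**The blocks (13).** The smaller eigenvalue of the second block is

$$
\langle a^2b\rangle-\langle wab\rangle=[\tau-3r(1+t)]\,[(1+r)F_{12}-rF_{22}]\ge\Lambda_-F_{12}.
$$

Here we used that $\tau-3r(1+t)$ is an eigenvalue of a principal submatrix of $K_\infty$.

For the first block,

$$
\langle a\rangle-\langle w\rangle=\frac{\Delta^3}{1+r}\big[\Delta F_{01}+tF_{02}-2r(1-r)F_{11}\big]+t(1-r)^2\big[(1+r)(2-4r+3t)F_{12}-r(1-r+t)F_{22}\big].\tag{A9}
$$

By (A4), the second bracket is at least $(2-3r+2r^3)F_{22}>0$. The first bracket equals

$$
\Delta(F_{01}-F_{02})+(F_{02}-F_{11})+(1-2r+2t)F_{11}\;\ge\;\min(\Delta,\,1-2r+2t)\,F_{01}.
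$$

It remains to check that $\Lambda\min(\Delta,1-2r+2t)\ge\Delta(1+r)$. This follows from (A8) and

$$
(1-2r+2t)(1+4r+7t)=1+r+r(1+r-6r^2+14r^3)\ge1+r .
$$

**The block (12).** The vector $(1,0,-1)$ decouples, and

$$
\langle a^2\rangle-\langle w^2\rangle=\Delta^3F_{02}+t\Delta^2(2F_{12}-F_{22})\ge\Lambda_-F_{02}.
$$

For $u=(v_0,v_1,v_0)$, put $d_1=F_{12}-F_{22}$ and $d_2=F_{11}-F_{12}$. By (A5), $0\le d_1\le d_2$. Using (A3),

$$
\begin{aligned}
K[u]&=(F_{12}-td_1)\,K_\infty[u]+\Delta^2d_2\big[4(1+t)v_0^2+8rv_0v_1+(1+t)v_1^2\big],\\
N[u]&=F_{12}(2v_0^2+v_1^2)+d_2(4v_0^2+v_1^2).
\end{aligned}\tag{A10}
$$

Now $K_\infty[u]\ge\Lambda_-(2v_0^2+v_1^2)$, and the square bracket is at least $(1-r)^2(4v_0^2+v_1^2)$. Therefore, by (A8),

$$
K[u]-\Lambda_-N[u]\ge d_2(4v_0^2+v_1^2)\big[\Delta^2(1-r)^2-(1+t)\Lambda_-\big]\ge0 .
$$

**The block (11).** For $u=(u_0,u_1)$, put $h=(\Delta u_0,\;ru_0+u_1)$. Using (A3),

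$$
K[u]=\Delta\,h^T\begin{pmatrix}F_{01}&2rF_{11}\\2rF_{11}&\Delta F_{12}+3t(F_{12}+F_{22})\end{pmatrix}h+t\,h^T\begin{pmatrix}2F_{11}&3rF_{12}\\3rF_{12}&6tF_{22}\end{pmatrix}h .\tag{A11}
$$

By (A7), the second matrix is positive and $3t(F_{12}+F_{22})\ge4tF_{11}^2/F_{01}$. Hence $K[u]\ge\Delta^2(y_0^2+y_1^2)$, where

$$
y_0=\sqrt{F_{01}}\,\big(h_0+2rF_{11}h_1/F_{01}\big),\qquad y_1=\sqrt{F_{12}}\,h_1 .
$$

Solving for $u$, and using $F_{11}^2\le F_{01}F_{12}$ and $F_{12}\le F_{01}$, we get

$$
\Delta\sqrt{F_{01}}\,|u_0|\le|y_0|+2r|y_1|,\qquad \Delta\sqrt{F_{12}}\,|u_1|\le r|y_0|+(1+t)|y_1| .
$$

Thus $\Delta^2N[u]\le\kappa(y_0^2+y_1^2)$, where $\kappa$ is the squared norm of $\begin{pmatrix}1&2r\\r&1+t\end{pmatrix}$. It satisfies

$$
\kappa+\Delta^2/\kappa=2+7t+t^2\le2\beta\le\Lambda+\Delta^2/\Lambda .
$$

Since $\kappa,\Lambda\ge\Delta$, it follows that $\kappa\le\Lambda$. Hence $K[u]\ge\Lambda_-N[u]$.

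**The block (10).** By (14), $K=CHC^T$ with

$$
C=\begin{pmatrix}\Delta^2&2r\Delta&t\\0&\Delta&r\\0&0&1\end{pmatrix},\qquad
H=\begin{pmatrix}F_{00}&rF_{01}&tF_{02}\\rF_{01}&(1+t)F_{11}&r(2+t)F_{12}\\tF_{02}&r(2+t)F_{12}&\tau F_{22}\end{pmatrix}.\tag{A12}
$$

The inequality is linear in $F$. By (A6) it suffices to prove it for $F_{ik}=\bar x^{i+k}\mu_{ik}(n)$, and we allow any real $n\ge2$.

With $Y={\rm diag}(1,\bar x,\bar x^2)$, we then have $H=YL\,{\rm diag}(1,\mu_{11}Z_1,\mu_{22}Z_2)\,L^TY$, where

$$
L=\begin{pmatrix}1&0&0\\ r\frac{n-1}n&1&0\\ t\frac{n-1}{n+1}&\frac{2rn}{n+2}&1\end{pmatrix},\qquad Z_1=1-\frac tn,\qquad Z_2=1-\frac{4t}{n+2}+\frac{2t^2}{(n+1)(n+2)} .
$$

Both $Z_1$ and $Z_2$ are positive for $t\le1$, so $K$ is positive definite. We must show that the largest eigenvalue of

$$
S=\Delta^4N^{1/2}K^{-1}N^{1/2}=AA^T
$$

is at most $\Lambda$. Here

$$
A={\rm diag}\big(\sqrt{\mu_{ii}}\big)\,YBY^{-1}(L^T)^{-1}\,{\rm diag}(1,\mu_{11}Z_1,\mu_{22}Z_2)^{-1/2},\qquad
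B=\begin{pmatrix}1&0&0\\-2r&\Delta&0\\t&-r\Delta&\Delta^2\end{pmatrix}.
$$

The nonzero entries of $B$ and $(L^T)^{-1}$ have signs $(-1)^{i+k}$. So the entries of $A$ have these signs too, and their moduli do not decrease with $\bar x$. It is therefore enough to take $\bar x=1$.

Summing the squares of the entries of $A$, column by column, gives ${\rm tr}\,S=c_0+c_1/Z_1+c_2/Z_2$ with

$$
\begin{aligned}
c_0&=1+4t\mu_{11}+t^2\mu_{22},\\
c_1&=t\,\frac{n+1}n+\Big(1+t-\frac{2t}n\Big)^2+\frac{t\,n^2Z_1^2}{(n+2)(n+3)},\\
c_2&=\frac{t^2n(n+3)}{(n+1)(n+2)}+4t\,\frac{n+3}{n+2}\Big(1-\frac{2t}{n+1}\Big)^2+Z_2^2 .
\end{aligned}
$$

Put $D=Z_1Z_2$. Then $\det S=\Delta^6/D$ and $\Delta^4\,{\rm tr}\,S^{-1}=\langle1\rangle+\langle ab\rangle/\mu_{11}+\tau$. Using $\Lambda^2=2\beta\Lambda-\Delta^4$, we find

$$
D\det(\Lambda-S)=\Lambda(\Lambda U-\Delta^2V),\tag{A13}
$$

$$
U=2\beta D+\Delta^2-D\,{\rm tr}\,S,\qquad V=2\beta+\Delta^2D-\Delta^4\,{\rm tr}\,S^{-1}.
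$$

Expansion gives $U=t\sum_{j=0}^4U_jt^j$ and $V=t\sum_{j=0}^4V_jt^j$, with the following partial fractions.

| | $\frac1n$ | $\frac1{n+1}$ | $\frac1{n+2}$ | $\frac1{n+3}$ | $\frac1{(n+2)^2}$ |
|---|---|---|---|---|---|
| $U_0=V_0$ | −1 | 16 | 0 | 9 | 0 |
| $U_1$ | −16 | −16 | −34 | 66 | 0 |
| $U_2$ | 22 | −23 | −137 | 138 | 72 |
| $U_3$ | 2 | −6 | −62 | 66 | 72 |
| $U_4$ | −1 | −7 | −1 | 9 | 18 |
| $V_1$ | −4 | −40 | 38 | 60 | 0 |
| $V_2$ | 10 | −2 | −113 | 105 | 0 |
| $V_3$ | −4 | 36 | −56 | 24 | 0 |
| $V_4$ | −1 | 2 | −1 | 0 | 0 |

For $n\ge2$ the table gives

$$
U_0\ge\frac{23}{n+2},\qquad V_1\le\frac{54}{n+2},\qquad V_2\le\frac{10}{n+2},\qquad V_3\le\frac{12}{n+2},\qquad V_4<0 .
$$

Hence $V\le tU_0(1+4t)<tU_0\Lambda$.

With $\Pi=n(n+1)(n+2)^2(n+3)$, the table also gives

$$
\begin{aligned}
\Pi U_3&=4n^3+84n^2+92n+24>0,\\
\Pi U_4&=-2n^2-28n-12<0,\\
\Pi(U_0-U_2-2U_3)&=24n^4+186n^3+114n^2-270n-324>0,\\
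\Pi\textstyle\sum_jU_j&=6(n-1)(4n^3+3n^2-7n-12)>0 .
\end{aligned}
$$

The first three lines show that

$$
\frac{U-t\Delta^2U_0}{t^2}=2U_0+U_1+(U_2-U_0)t+U_3t^2+U_4t^3
$$

decreases on $[0,1]$. The fourth shows that it is positive at $t=1$. So $U>t\Delta^2U_0$, and (A13) gives $\det(\Lambda-S)>0$ for every finite $n\ge2$.

As $n\to\infty$, $S\to\Delta^4K_\infty^{-1}$, whose eigenvalues are $\Lambda>\Delta^2>\Lambda_-$. For large $n$ two eigenvalues of $S$ are therefore below $\Lambda$. The sign of the determinant puts the third below $\Lambda$ as well. Since the determinant never vanishes, no eigenvalue crosses $\Lambda$ as $n$ decreases to 2. This completes the proof.

## Appendix IV. The double spin-flip element

For the block (12), equations (14) and (A4) give

$$
6t\langle a^2\rangle-\tau\langle w^2\rangle=t\big[(6-\tau)\Delta^2(F_{02}-F_{12})+(\tau^2-36t^2)(F_{12}-F_{22})\big]\ge0 .
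$$

For the block (10), we must show that

$$
\Psi=36\langle1\rangle-\frac{\tau}{F_{22}}\big[\Delta^2F_{02}+2\Delta(2+t)F_{12}+\tau F_{22}\big]^2\ge0 .
$$

By Cauchy–Schwarz in (A6), it again suffices to take $F_{ik}=\bar x^{i+k}\mu_{ik}(n)$. Then $\Psi=\sum_{j=0}^4\Psi_j\bar x^j$.

The coefficients $\Psi_3$ and $\Psi_4$ are positive multiples of $36t^2-\tau^2$, and so are negative. Using $\tau\le6$ and $\tau(2+t)\le2+16t$,

$$
\Psi_0=\Delta^4\Big[36-\tau\frac{(n+2)(n+3)}{n(n+1)}\Big]\ge16\Delta^4,
$$

$$
\Psi_1=\Delta^3\,\frac{n-1}n\Big[144t-4\tau(2+t)\frac{n+3}{n+1}\Big]\ge-\frac{40}3\Delta^4 .
$$

Hence $2\Psi_0+\Psi_1\bar x>0$, and $\Psi/\bar x^2$ decreases on $(0,1]$. At $\bar x=1$,

$$
\begin{aligned}
\frac{(n)_4\,\Psi}{36\Delta^2}={}&(2n^3+9n^2+10n-1)\Delta^4+(10n^3+24n^2+2n-12)\,t\Delta^3\\
&+(18n^3+7n^2-22n-3)\,t^2\Delta^2+(14n^3-22n^2+2n+6)\,t^3\Delta\\
&+2(n-1)^2(2n-3)\,t^4 .
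\end{aligned}
$$

Every coefficient is positive for $n\ge2$. This proves fact (c).
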